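\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{slashed}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}
\numberwithin{equation}{section}

\title[The Classical Limit of a Lorentzian Quantum Geometry]{A Short Derivation of the
Classical Limit of a Lorentzian Quantum Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\nn}{\mathcal{N}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\rr}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\DLC}{D^{\mathrm{LC}}}
\newcommand{\Preg}{P_{\mathrm{reg}}}
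\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Texp}{Texp}

\begin{document}

\begin{abstract}
The main theorem of Finster and Grotz on Lorentzian quantum geometry states that the spliced spin
connection of a regularized Dirac sea, composed along a timelike curve, tends to the Levi-Civita
parallel transport times an explicit curvature correction. We give a short derivation of this
limit, based on an expansion about geodesic midpoints and on a factorization in the
group~$\mathrm{U}(2,2)$. The theorem is not true exactly as printed, and we prove it with three
amendments. They concern the regular part of the fermionic operator, a numerical coefficient and
the direction of time. Examples show that the printed statement fails on each of these points.
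\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A proposal for the small-scale structure of space-time must explain how classical geometry is
recovered. In the theory of causal fermion systems, geometry is extracted from the correlations of
fermionic wave functions, as recorded by a kernel~$P(x,y)$. From this kernel, Finster and
Grotz~\cite{FG} constructed a spin connection between pairs of points. Their main
result~\cite[Theorem~5.12]{FG} concerns a Dirac sea on a globally hyperbolic manifold which is flat
in the past. It says that on a generic timelike curve neighboring points can be connected, that the
resulting time direction is the usual one, and that the composed connection converges to the
Levi-Civita parallel transport times a time-ordered exponential of the divergence of the Riemann
tensor.

The proof in~\cite{FG} expands a number of Hadamard coefficients with the help of Jacobi fields,
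sorts the resulting terms by their Clifford structure, and then calculates the splice maps and the
connection. It relies on a long appendix and on further calculations in the thesis~\cite{grotz}.
The later accounts~\cite{primer, intro} refer back to this proof, and we know of no other. The recent
analysis in curved space-time by Finster and Fischer~\cite{FF} has a different aim, the derivation of
the field equations.

In this paper, most of the calculation is replaced by two observations. First, if~$P(x,y)$ is
expanded about the \emph{midpoint} of~$x$ and~$y$, then the relation~$P(x,y)^*=P(y,x)$ makes its
coefficients alternately symmetric and anti-symmetric. Almost all of them then drop out without being
computed. The only curvature coefficient that enters the limit is the first Hadamard coefficient with
its first derivative, which is classical~\cite{dewitt, christensen}. Second, a unitary operator near
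the identity factors uniquely into a part generated by the Dirac matrices and a part which preserves
their span. The spliced connection is the second factor, whereas to first order the splice maps and
the phase affect only the first. Both observations have precursors in~\cite{FG}, where the symmetry
of~$P$ is used to discard certain axial terms, and where the phase is fixed by cancelling a vector
term. From~\cite{FG} we take the definitions and the idea of using the Hadamard form, but none of
the lemmas.

We do not prove~\cite[Theorem~5.12]{FG} word for word, because in that form it is false. Our
Theorem~\ref{thmmain} contains all three of its assertions, with the following amendments.
\begin{itemize}
\item[(1)] The expansion in~\cite[Section~5.2]{FG} leaves out the value~$\Omega$ of the regular part
of~$P$ on the diagonal. This term enters the closed chain at the same order as the term on which the
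construction rests. We assume that~$\Omega$ is a multiple of the identity near the curve. This
includes the case~$\Omega=0$, which is the one covered by the calculation in~\cite{FG}, and it holds
for example under planar or spherical symmetry. Without an assumption on~$\Omega$, the theorem fails
even for straight lines in a flat region.
\item[(2)] The coefficient in the time-ordered exponential is~$1/12$ instead of~$1/6$. The
intermediate formulas of~\cite{FG} also give~$1/12$: in the proof of Lemma~5.11 there, the
factor~$1/24$ in~$\tilde{v}_{kl}$ is doubled when it is substituted into~$Z_{xy}$.
\item[(3)] The regularization distinguishes a timelike vector field~$s$. The time direction comes out
right if the curvature is small compared with the angle between the curve and~$s$. Otherwise some
steps may be past-directed, and each of them contributes a factor~$-1$. The non-generic curves which
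are somewhere tangent to~$s$ are excluded.
\end{itemize}

Section~\ref{secsetting} gives the definitions and removes the regularization.
Section~\ref{secmain} contains the two observations and the main theorem, and the few facts that we
need on the Hadamard coefficients are proved in Appendix~\ref{app}. The examples in
Sections~\ref{secplanar} and~\ref{secpolar} justify the amendments and play no role in the proof.

\section{Causal Fermion Systems in a Globally Hyperbolic Space-Time} \label{secsetting}
\subsection{The Fermionic Operator and Sign Operators} \label{secP}
Throughout, $(M,g)$ is a four-dimensional globally hyperbolic manifold of signature~$(+---)$ in which
the past of a Cauchy hypersurface~$\nn$ is the half-space~$\{t \leq 0\}$ of Minkowski space. We
write~$UM$ for the bundle of future-directed timelike unit vectors. Adjoints, symmetry and unitarity
refer to the inner product~${\prec}.|.{\succ}$ of signature~$(2,2)$ on the spinor bundle~$SM$.
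A \emph{scalar} is a real multiple of the identity. A \emph{vector} is a real tangent vector, acting
by Clifford multiplication; vectors are symmetric and satisfy~$\{X,Y\}=2g(X,Y)$. The curvatures
of~$TM$ and~$SM$, both defined as~$[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, are denoted by~$R$ and~$\rr$.
The Leibniz rule gives
\beq \label{leibniz}
[\rr(X,Y),Z] = R(X,Y)Z \:.
\eeq

Fix~$m>0$ and let~$\dd=i\gamma^j\nabla_j$. For~$\varepsilon \geq 0$, let~$P^\varepsilon$ be the
bi-solution of the Dirac equation~$(\dd-m)\psi=0$ which in the past of~$\nn$ is given by
\beq \label{Peps}
P^\varepsilon(x,y) = \int \frac{d^3k}{(2\pi)^4\,2\omega}\; e^{-\varepsilon\omega}\,
(\slashed{k}+m)\, e^{-ik(x-y)} \:,\qquad -k^0=\omega=\sqrt{|\vec{k}|^2+m^2}\:,
\eeq
and set~$P=P^0$. Then~$P^\varepsilon(x,y)^*=P^\varepsilon(y,x)$. When the spin spaces of the causal
fermion system of~\cite[Section~5.1]{FG} are identified with the fibres of~$SM$, the kernel of the
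fermionic operator is~$P^\varepsilon$, and the \emph{Euclidean sign operator} is
\[ s^\varepsilon_x = \sgn\big(-P^\varepsilon(x,x)\big)\:, \qquad \text{where} \qquad
\sgn B := B\,(B^2)^{-1/2}\:. \]
No other data of the causal fermion system enter the connection.

A \emph{sign operator} is a symmetric operator~$v$ with~$v^2=1$ for which~${\prec}.|v\,.{\succ}$ is
positive definite. Every~$u \in UM$ is a sign operator.

\begin{Lemma} \label{lemmasgn}
Let~$u \in UM$ and~$B=u+X$, where~$X$ is symmetric and small. Then~$B$ has real spectrum and definite
eigenspaces, $\sgn B$ is a sign operator, and
\[ \sgn B = u + \tfrac{1}{2}\,(X-uXu) + \O(\|X\|^2)\:. \]
In particular, the part of~$X$ which commutes with~$u$ drops out to first order.
\end{Lemma}
\begin{proof} The operator~$v=\sgn B$ is symmetric, has square one and is close to~$u$, so it is a
sign operator. Since~$B$ commutes with~$v$, it is self-adjoint for the scalar
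product~${\prec}.|v\,.{\succ}$. On each eigenspace of~$B$ we have~$v=\pm 1$, so the eigenspaces are
definite. Finally, $(B^2)^{-1/2}=1-\frac{1}{2}\{u,X\}+\O(\|X\|^2)$.
\end{proof}

\subsection{Removing the Regularization}
The following facts are also stated in~\cite[Section~5.1]{FG}. We derive them by standard microlocal
arguments, which are not affected by caustics.

\begin{Prp} \label{prpreg} The following limits hold as~$\varepsilon \searrow 0$.
\begin{itemize}
\item[(a)] If~$x$ and~$y$ are close and timelike separated, then~$P^\varepsilon(x,y) \to P(x,y)$.
\item[(b)] There is a smooth section~$s$ of~$UM$ such that~$s^\varepsilon_x \to s(x)$ for all~$x$.
\end{itemize}
\end{Prp}
\begin{proof} (a) Let~$P_f$ be the bi-solution obtained by replacing~$e^{-\varepsilon\omega}$
in~\eqref{Peps} with a symbol~$f \in S^1(\R^3)$. Let~$\mathcal{C}$ be the equivalence relation
of lying on the same null bicharacteristic. In the flat region, the wave front relation of~$P_f$ lies
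in~$\mathcal{C}$ by non-stationary phase. One recovers~$P_f$ from the flat region by composing on both
sides with the causal fundamental solution, whose wave front relation also lies in~$\mathcal{C}$
(see~\cite{DH, SV}). Wave front relations compose~\cite[Theorem~8.2.14]{hormander}, so~$P_f$ is smooth
on the open set~$\mathcal{W}$ of pairs which lie on no common null geodesic. By the closed graph
theorem, $f \mapsto P_f$ is continuous from~$S^1$ to~$C^\infty(\mathcal{W})$.
Now~$e^{-\varepsilon\omega} \to 1$ in~$S^1$, and~$\mathcal{W}$ contains all close timelike pairs by
strong causality.

(b) We use the leading order of Egorov's theorem for systems~\cite{cordes} and include the argument.
Split~$M$ orthogonally into Cauchy hypersurfaces~$\nn_t$ with future unit normal~$\n$
and~$\nn_0=\nn$ (see~\cite[Theorem~1.2]{BS}). Write the Dirac equation as~$i\partial_t\psi=H\psi$,
with evolution operator~$\mathcal{U}_t$. By current conservation, the restriction
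of~$-2\pi P^\varepsilon(x,y)\,\n(y)$ to~$\nn_t$ is the integral kernel
of~$\mathcal{U}_t B_\varepsilon\, \mathcal{U}_t^{-1}$, where~$B_\varepsilon$
is~$e^{-\varepsilon\omega}$ times the negative spectral projector of the free Hamiltonian.

For a spatial covector~$\xi \neq 0$, let~$k=\lambda\,dt+\xi$ be null with~$\lambda>0$. The principal
symbol~$h$ of~$H$ has the eigenvalues~$\pm\lambda$, and the spectral projector for~$-\lambda$
is~$\pi_-=k\n/(2g(k,\n))$. Let~$\omega_0(k)$ be the energy with which the null geodesic of
momentum~$k$ crosses~$\nn$. This function is smooth, positive and homogeneous of degree one.
After a cutoff near~$\xi=0$, the function
\[ b = \varepsilon^{5/2} \exp\Big(-\varepsilon\sqrt{\omega_0^2+m^2}\,\Big) \]
is a symbol of order~$-5/2$, uniformly in~$\varepsilon \leq 1$. It is constant along null geodesics,
so~$\partial_t b-\{\lambda,b\}=0$ for large~$\xi$ (in this proof, braces are Poisson brackets).

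Call a symbol \emph{odd} if it anti-commutes with~$h$. The odd symbols are exactly the commutators
with~$h$. Hence the derivation~$\LL=\partial_t+i[H,\,.\,]$ maps operators of order~$r-1$ to operators
of order~$r$ with odd principal symbol, and every odd symbol arises in this way.
Let~$\Pi=\Op(\pi_-)$, with a properly supported quantization, and let~$c$ be the principal symbol of
the operator~$\LL\Pi$ of order zero. As~$\Pi^2-\Pi$ has order~$-1$, the symbol~$\pi_-c+c\pi_--c$ is
odd, which means that~$c$ is odd. The principal symbol of~$\LL(\Op(b)\Pi)$ is
\[ \big(\partial_t b+\{h,b\}\big)\,\pi_- + bc\:, \]
and it is odd as well because~$\pi_-\,dh\,\pi_-=-d\lambda\,\pi_-$. By adding a term of order~$-7/2$
to~$\Op(b)\Pi$, we therefore obtain an operator~$B(t)$ for which both~$\LL B$
and~$B(0)-\varepsilon^{5/2}B_\varepsilon$ have order~$-7/2$, uniformly in~$\varepsilon$.

By Duhamel's formula, energy estimates and finite propagation speed, the
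difference~$B(t)-\varepsilon^{5/2}\,\mathcal{U}_tB_\varepsilon\,\mathcal{U}_t^{-1}$
maps~$H^{-7/4}_{\mathrm{comp}}$ to~$H^{7/4}_{\mathrm{loc}}$ with uniform bounds. Since~$7/4>3/2$, its
kernel is locally bounded, uniformly in~$\varepsilon$. Evaluating on the diagonal and rescaling~$\xi$,
we find
\beq \label{sformula}
-\lim_{\varepsilon \searrow 0} \varepsilon^3 P^\varepsilon(x,x)
= \frac{1}{(2\pi)^4} \int k\; e^{-\omega_0(k)}\, \frac{d^3\xi}{2g(k,\n)}\:.
\eeq
Being a positive average over the whole future light cone, this is a smooth future-directed timelike
vector field. Its normalization is~$s$.
\end{proof}
\noindent
A similar average over null geodesics defines the regularizing vector field
in~\cite[Appendix~A]{FJP}.

\subsection{The Splice Maps and the Spin Connection}
We now collect the definitions from~\cite[Sections~3 and~4.4]{FG}. The \emph{distinguished Clifford
subspace}~$\K=\K(x)$ is the real span of a pseudo-orthonormal frame~$e_0,\ldots,e_3$ and
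of~$e_4=e_0e_1e_2e_3$. These five operators anti-commute, and the anti-commutator gives~$\K$ an inner
product of signature~$(1,4)$. The operators~$1$, $e_a$ and~$ie_ae_b$ with~$a<b$ form a basis of the
symmetric operators.

For~$\varepsilon>0$, the distinguished subspace must contain~$s^\varepsilon_x$. So one
conjugates~$\K$ by a unitary operator~$\Lambda_x$ which carries~$s(x)$ to~$s^\varepsilon_x$ and tends
to one, for example~$\Lambda_x=(s^\varepsilon_x\,s(x))^{1/2}$. All constructions below are unitarily
covariant, and~$\Lambda_x^{-1}P^\varepsilon(x,y)\Lambda_y$ has the same limit
as~$P^\varepsilon(x,y)$. We may therefore assume that~$s^\varepsilon_x=s(x)$ and keep~$\K$ fixed.
The next three definitions apply to each~$\varepsilon \geq 0$, and we omit this index.

\begin{Def} The points~$x$ and~$y$ are {\bf properly timelike} separated if the closed
chain~$A_{xy}=P(x,y)P(y,x)$ has positive spectrum and definite eigenspaces. The {\bf directional sign
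operator}~$v_{xy}$ equals~$+1$ on the positive definite and~$-1$ on the negative definite eigenspaces.
\end{Def} \noindent
In this case, the unitary map~$\hat{P}=A_{xy}^{-1/2}P(x,y)$ carries~$A_{yx}$ to~$A_{xy}$, and
hence~$v_{yx}$ to~$v_{xy}$.

\begin{Def} A sign operator~$v$ is {\bf generically separated} from~$s$ if~$[v,s]$ is invertible.
Its {\bf splice map}~$W$ is defined by
\beq \label{splice}
v = W\hat{v}\,W^{-1},\qquad W=e^{i\beta s}e^{i\rho}, \qquad
\beta \in \R,\quad \hat{v},\rho \in \K,\quad \rho \perp s,\hat{v}\:.
\eeq
For~$v=v_{xy}$ we write~$W_{xy}$ and~$\hat{v}_{xy}$.
\end{Def} \noindent
In the notation of~\cite{FG}, we have~$W_{xy}=U_x^{(y|}$. The identification map is~$e^{i\beta s}$,
the synchronization map is~$We^{-i\beta s}$, and~$K_{xy}=W\K W^{-1}$. As in~\cite[Section~5.4]{FG},
we take the branch of solutions of~\eqref{splice} on which~$\beta=0$ and~$\rho=0$ for~$v \in \K$. We
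need it only in the following situation.

\begin{Lemma} \label{lemmasplice}
Let~$u \in UM$ with~$u \neq s$. For sign operators~$v$ near~$u$, the equations~\eqref{splice} have a
unique solution near~$(\beta,\rho,\hat{v})=(0,0,u)$, and it is smooth in~$v$ and~$s$. If
\[ v = u+\Delta+i[w,u] \qquad \text{with} \qquad
\Delta \in u^\perp,\quad w \in \R s \oplus \{s,u\}^\perp \]
to first order (the complements being taken in~$\K$), then~$W=1+iw$ to first order.
\end{Lemma}
\begin{proof} The sign operators form an orbit of the unitary group. Its tangent space at~$u$ consists
of the symmetric operators which anti-commute with~$u$, and thus equals~$u^\perp \oplus i[\K,u]$. The
map~$(\beta,\rho,\hat{v}) \mapsto W\hat{v}W^{-1}$ has the
derivative~$(\beta,\rho,\Delta) \mapsto \Delta+i[\beta s+\rho,u]$. This is bijective
because~$\K=\R u \oplus \R s \oplus \{s,u\}^\perp$. Now apply the inverse function theorem.
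\end{proof}

\begin{Def} \label{defD}
Let~$x$ and~$y$ be properly timelike separated, with~$v_{xy}$ and~$v_{yx}$ generically separated
from~$s$. The points are {\bf spin-connectable} if there
is~$\varphi \in (-\frac{3\pi}{4},-\frac{\pi}{2}) \cup (\frac{\pi}{2},\frac{3\pi}{4})$ such that
conjugation by
\beq \label{Ddef}
D_{(x,y)} = W_{xy}^{-1}\; e^{i\varphi v_{xy}}\,\hat{P}\; W_{yx}
\eeq
maps~$\K(y)$ onto~$\K(x)$. Then~$D_{(x,y)}$ is the {\bf spliced spin connection}. The point~$x$ lies
in the {\bf future} of~$y$ if~$\varphi<0$, and in the {\bf past} of~$y$ if~$\varphi>0$.
\end{Def} \noindent
For~$a \in \K$ orthogonal to~$\hat{v}$, we
have~$e^{i\alpha\hat{v}}ae^{-i\alpha\hat{v}}=a\cos 2\alpha+i\hat{v}a\sin 2\alpha$. Hence the condition
on~$\K$ determines~$\varphi$ exactly up to multiples of~$\pi/2$.

Let~$\gamma:[0,T] \to M$ be a smooth future-directed timelike curve from~$q$ to~$p$, parametrized by
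arc length. We set~$x_n=\gamma(nT/N)$ and
\[ D^{N,\varepsilon}_{(p,q)} = D^\varepsilon_{(x_N,x_{N-1})} \cdots D^\varepsilon_{(x_1,x_0)}\:. \]
The curve is {\bf admissible} if for every large~$N$ and all sufficiently small~$\varepsilon>0$
(depending on~$N$), all pairs~$(x_n,x_{n-1})$ are spin-connectable.

\section{The Geometry at Short Distances} \label{secmain}
\subsection{The Hadamard Form and its Regular Part}
For close points, we identify~$S_xM$ with~$S_yM$ by parallel transport along the connecting geodesic.
Let~$\xi=\exp_y^{-1}(x)$ be normal coordinates, and set
\[ \Gamma=g(\xi,\xi)\:,\qquad U=|\det g(\xi)|^{-1/4}\:,\qquad
L=m^2-\dd^2=\nabla^j\nabla_j+m^2-\frac{\scal}{4}\:. \]
All derivatives act on~$x$. The Hadamard coefficients~$V_l$ are the smooth solutions of
\beq \label{transport}
(\xi^j\partial_j+1)\,\frac{V_0}{U}=-\frac{LU}{4U}\:,\qquad
(\xi^j\partial_j+l+1)\,\frac{V_l}{U}=-\frac{LV_{l-1}}{4l\,U} \quad (l \geq 1)\:.
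\eeq
We use the following classical theorem: a bi-solution of a wave operator on a vector bundle which has
Hadamard form near one Cauchy hypersurface has Hadamard form near every Cauchy hypersurface
(see~\cite{FSW} and~\cite[Section~5.2]{SV}). Locally, this form is a constant multiple
of~$U/\Gamma+V\log(-\Gamma)$ with~$V=\sum_{l \leq l_0}V_l\Gamma^l$, plus a remainder which has any
prescribed number of derivatives if~$l_0$ is large.

Omitting~$\slashed{k}+m$ in~\eqref{Peps} and setting~$\varepsilon=0$ gives the
function~$\frac{m}{8\pi^3}K_1(m\sqrt{-\Gamma})/\sqrt{-\Gamma}$, which has Hadamard form. Extend it to
a bi-solution of~$L$ on~$M$. By uniqueness for the Cauchy problem, applying~$\dd+m$ to the extension
gives~$P$. Therefore
\beq \label{hadamard}
-8\pi^3\,P(x,y) = (\dd+m)\Big(\frac{U}{\Gamma}+V\log(-\Gamma)\Big) + \Preg(x,y)\:,
\eeq
where~$\Preg$ is as smooth as we wish. Here~$\log(-\Gamma)=\log\Gamma \mp i\pi$ for~$x$ in the
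chronological future or past of~$y$, respectively.

\begin{Def} The {\bf regular part}~$\Omega(x)$ is the symmetric part of~$\Preg(x,x)$.
\end{Def}

With~$\epsilon_j=g(e_j,e_j)$ and summation over~$j=0,\ldots,3$, we set
\[ \mu = m^2-\frac{\scal}{12}\:,\qquad J(\xi)=\epsilon_j\,(\nabla_{e_j}\rr)(\xi,e_j)\:. \]
The operator~$J(\xi)$ is a real bivector, and so it is anti-symmetric.

\begin{Lemma} \label{lemmacoeff} The Hadamard coefficients have the following properties.
\begin{itemize}
\item[(i)] Up to~$\O(|\xi|^3)$, the operator~$\dd U$ is~$i$ times a vector. This vector
equals~$-\frac{1}{12}\Ric(\xi)+\O(|\xi|^2)$.
\item[(ii)] $V$ lies in the real even Clifford algebra. It has the
form~$\text{scalar}-\frac{1}{24}J(\xi)+\O(|\xi|^2)$, and~$V(y,y)=-\mu/4$.
\item[(iii)] $\dd V(y,y)$ is~$i$ times a vector. Apart from a multiple of~$im^4\xi$, the linear term
of~$\dd V$ is bounded by~$C\,(m^2\|R\|+\|R\|^2+\|\nabla^2R\|)\,|\xi|$.
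\end{itemize}
Here~$C$ is a numerical constant, and the norms are taken in any pseudo-orthonormal frame.
\end{Lemma} \noindent
The proof is given in Appendix~\ref{app}.

\subsection{The Closed Chain}
We describe close timelike pairs by their midpoint~$z$, their direction~$u \in U_zM$ and their
distance~$\delta$,
\[ x=\exp_z(\delta u/2)\:,\qquad y=\exp_z(-\delta u/2)\:, \]
and we transport all spinors to~$z$. Error terms refer to~$\delta \searrow 0$ and are locally uniform
in~$u \in UM$.

\begin{Prp} \label{prpchain}
Let~$\varepsilon=0$ and~$\mu(z) \neq 0$. Then
\beq \label{chain}
(8\pi^3\delta^3)^2\,A_{xy} = a-\pi m\mu\,\delta^3 B\:, \qquad
B = u+\frac{2i}{\pi m\mu}\,[u,\Omega(z)]+o(1)\:,
\eeq
with a scalar~$a=4+\O(\delta^2)$. If~$\Omega(z)$ is a scalar, then~$x$ and~$y$ are properly timelike
separated for small~$\delta$, and
\beq \label{vexp}
\hat{P}=iu-\frac{m\delta}{2}+o(\delta)\:,\quad
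v_{xy}=u+\delta\,[Z,u]+o(\delta)\:,\quad v_{yx}=u-\delta\,[Z,u]+o(\delta)\:.
\eeq
Here
\beq \label{Zdef}
Z=\frac{J(u)}{12\mu}+i\zeta(u)\:,\qquad
\|\zeta\| \leq C\:\frac{m^2\|R\|+\|R\|^2+\|\nabla^2R\|}{m\,|\mu|}\:,
\eeq
where~$\zeta$ is a smooth field of endomorphisms of~$TM$.
\end{Prp}
\begin{proof} At first we allow both signs of~$\delta$. Since~$\Gamma=\delta^2$
and~$\grad\Gamma=2\delta u$, equation~\eqref{hadamard} becomes
\[ Q := -8\pi^3\delta^3\,P(x,y) = F+\delta^3\ell\,G\:,\qquad \ell=\log\delta^2-i\pi\sgn\delta\:, \]
where
\[ F=-2iuU+\delta\,(\dd+m)U+2i\delta^2uV+\delta^3\Preg\:,\qquad G=(\dd+m)V\:. \]
Let~$F_j$ and~$G_j$ be the Taylor coefficients in~$\delta$. Exchanging~$x$ and~$y$ reverses the sign
of~$\delta$. Hence the symmetry of~$P$ reads~$Q(\delta)^*=-Q(-\delta)$, or
\[ F(\delta)^*+F(-\delta) = \delta^3\,\bar{\ell}\,\big(G(-\delta)-G(\delta)^*\big)\:. \]
The left side contains no logarithm. It follows that
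\[ F_1,\ F_3,\ G_0 \ \text{ are symmetric}\:, \qquad
F_0,\ F_2,\ F_4,\ G_1 \ \text{ are anti-symmetric}\:. \]
In Lemma~\ref{lemmacoeff} we may thus discard all terms of the wrong symmetry. Vectors multiplied
by~$i$ are anti-symmetric, whereas trivectors multiplied by~$i$ are symmetric. What remains is
\begin{gather*}
F_0=-2iu\:,\quad F_1=m\:,\quad F_2=i \cdot \text{vector}\:,\quad
F_3=\text{scalar}-\frac{i}{24}\,\{u,J(u)\}+\Omega\:, \\
G_0=-\frac{m\mu}{4}\:,\qquad G_1=-\frac{m}{24}\,J(u)+i \cdot \text{vector}\:.
\end{gather*}
We set~$Z=G_1/(2G_0)$. As~$G_0$ is a scalar at every point, moving the base point from~$y$ to~$z$ does
not affect the vector in~$G_1$. By Lemma~\ref{lemmacoeff}~(iii), $Z$ therefore has the
form~\eqref{Zdef} up to a multiple of~$iu$, which does not contribute to~$[Z,u]$.

Now let~$\delta>0$. Since anti-commutators of vectors are scalars, multiplying out gives
\begin{align*}
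FF^* &= a+\delta^3\,[F_0,F_3]+\delta^4\,\big(2mF_3-\{F_0,F_4\}\big)+\O(\delta^5)\:, \\
\ell\,GF^*+\bar{\ell}\,FG^* &= 4\pi G_0\,\big(u+\delta\,[Z,u]\big)
+G_0\,\delta\log\delta^2\,\big(2m+4i\{u,Z\}\big)+o(\delta)\:.
\end{align*}
The remaining term~$\delta^6|\ell|^2GG^*$ of~$QQ^*$ is negligible. Every anti-commutator with~$u$
commutes with~$u$. Hence~$[F_0,F_3]=-2i[u,\Omega]$, which proves~\eqref{chain}. If~$\Omega$ is a
scalar, the same remark shows that
\[ B = u+\delta\,[Z,u]+Y+o(\delta) \qquad \text{with} \qquad [Y,u]=0\:,\quad Y=\O(\delta\log\delta)\:. \]
Since~$[Z,u]$ anti-commutes with~$u$, Lemma~\ref{lemmasgn} gives the properly timelike separation and
the formula for~$v_{xy}=\sgn B$. The other two formulas follow from~$\hat{P}=-(QQ^*)^{-1/2}Q$
and~$v_{yx}=\hat{P}^{-1}v_{xy}\hat{P}$.
\end{proof}

\subsection{The Spliced Spin Connection}
For~$u \neq s$, we write~$s=u\cosh\theta+e\sinh\theta$ with~$\theta>0$ and a spacelike unit
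vector~$e \perp u$, and we set
\beq \label{sigma}
\sigma(u) = \frac{m}{2}+2\coth\theta\; g\big(\zeta(u),e\big)\:.
\eeq

\begin{Prp} \label{prpstep}
Assume that~$\mu(z) \neq 0$, that~$\Omega(z)$ is a scalar and that~$u \neq s(z)$. For small~$\delta$
there are a real number~$\eta$ and an operator~$X$ with
\[ \eta=\sigma(u)\,\delta+o(\delta)\:,\qquad X=\frac{\delta}{12\mu}\,[J(u),u]\,u+o(\delta)\:, \]
such that the following holds for~$\varepsilon=0$. The points~$x$ and~$y$ are spin-connectable if and
only if~$\eta \neq 0$. In this case, $x$ lies in the future of~$y$ if and only if~$\eta>0$, and
\[ D_{(x,y)} = \sgn(\eta)\,e^X\:. \]
For fixed~$x$, $y$ and small~$\varepsilon>0$, the same holds with quantities~$\eta^\varepsilon \to \eta$
and~$X^\varepsilon \to X$.
\end{Prp}
\begin{proof} Generic separation holds for small~$\delta$ because~$[u,s]^2=4\sinh^2\theta \neq 0$.
Let
\[ E = W_{xy}^{-1}\,(-iv_{xy})\,\hat{P}\;W_{yx} \]
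be the right side of~\eqref{Ddef} at~$\varphi=-\pi/2$. This operator is unitary, is close to one, and
carries~$\hat{v}_{yx}$ to~$\hat{v}:=\hat{v}_{xy}$. The Lie algebra of the unitary group splits as
\[ i\K \oplus \mathfrak{h}\:,\qquad \mathfrak{h}=i\R \oplus \operatorname{span}\{e_ae_b : a<b\}\:,
\qquad [\mathfrak{h},\K] \subset \K\:. \]
Hence~$E=e^{iw}e^X$ with unique small~$w \in \K$ and~$X \in \mathfrak{h}$, which depend smoothly
on~$E$. It follows that
\[ e^{-iw}\,\hat{v}\,e^{iw} = e^X\,\hat{v}_{yx}\,e^{-X} \in \K\:. \]
We have~$e^{iw}=c_1+ic_2w$ with real numbers~$c_1,c_2$ near one. So the left side
equals~$ic_1c_2[\hat{v},w]$ modulo~$\K$, which forces~$w=\eta\hat{v}$ with~$\eta \in \R$.
At~$\varphi=-\pi/2-\eta$, the right side of~\eqref{Ddef} is therefore~$e^{-i\eta\hat{v}}E=e^X$, and
this preserves~$\K$. Recall that~$\varphi$ is determined modulo~$\pi/2$. If~$\eta>0$, our value lies in
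the range required by Definition~\ref{defD}. If~$\eta<0$, we must add~$\pi$, which changes the sign
of~\eqref{Ddef}. If~$\eta=0$, no value lies in the range. Each step in the construction of~$\eta$
and~$X$ is stable under small changes of~$P(x,y)$, so the statement for~$\varepsilon>0$ follows from
Proposition~\ref{prpreg}.

It remains to expand~$E$. Let~$\zeta'$ be the component of~$\zeta(u)$
in~$\R s \oplus \{s,u\}^\perp$ along~$\R u$. Taking inner products with~$e$ and~$u$, one finds
that~$g(\zeta',u)=-\coth\theta\: g(\zeta(u),e)$. By~\eqref{leibniz}, $[J(u),u]$ is a vector orthogonal
to~$u$. Thus~\eqref{vexp} and Lemma~\ref{lemmasplice} give
\begin{gather*}
W_{xy}^{-1} = 1-i\delta\zeta'+o(\delta)\:,\qquad W_{yx} = 1-i\delta\zeta'+o(\delta)\:, \\
-iv_{xy}\hat{P} = 1+\frac{\delta}{12\mu}\,[J(u),u]\,u
+2i\delta\,\big(\zeta'-g(\zeta',u)\,u\big)+\frac{im\delta}{2}\,u+o(\delta)\:.
\end{gather*}
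Multiplying, we obtain
\[ E = 1+i\sigma\delta\,u+\frac{\delta}{12\mu}\,[J(u),u]\,u+o(\delta)\:. \]
The second summand lies in~$i\K$ and the third in~$\mathfrak{h}$. This gives~$\eta$ and~$X$.
\end{proof}

\subsection{Parallel Transport Along Timelike Curves}
We measure the curvature on the Compton scale by
\[ \kappa(u) = \frac{\|R\|}{m^2}+\frac{\|\nabla^2R\|}{m^4}\:, \]
where the norms are taken in a frame with~$e_0=u$. The bound~$\kappa<c$ below is part of the standing
assumption of~\cite[Section~5]{FG}.

\begin{Thm} \label{thmmain}
There is a numerical constant~$c>0$ with the following property. Let~$(M,g)$ be as in
Section~\ref{secP}, and let~$\gamma$ be a future-directed timelike curve from~$q$ to~$p$
with~$\kappa(\dot{\gamma})<c$. Assume that~$\Omega$ is a scalar in a neighborhood of~$\gamma$.
\begin{itemize}
\item[(a)] The curve~$\gamma$ is a $C^\infty$-limit of admissible curves which are nowhere tangent
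to~$s$.
\item[(b)] Let~$\gamma$ be admissible and nowhere tangent to~$s$, and let~$\nu=\nu(N,\varepsilon)$ be
the number of~$n$ for which~$x_n$ lies in the past of~$x_{n-1}$. Then
\begin{align*}
\lim_{N \to \infty}\,\lim_{\varepsilon \searrow 0}\,(-1)^\nu\,D^{N,\varepsilon}_{(p,q)}
= \DLC_{p,q}\,\Texp\bigg(&\frac{1}{12}\int_0^T \Big(m^2-\frac{\scal}{12}\Big)^{-1} \\
&\times \DLC_{q,\gamma(t)}\,\big[\epsilon_j\,(\nabla_{e_j}R)(\dot{\gamma},e_j)\,\dot{\gamma}\big]
\,\dot{\gamma}\;\DLC_{\gamma(t),q}\;dt\bigg)\:,
\end{align*}
where~$\DLC$ is the Levi-Civita parallel transport of spinors along~$\gamma$, and~$\Texp$ is the
time-ordered exponential.
\item[(c)] If~$\kappa<c\tanh\theta$ along~$\gamma$, where~$\theta$ is the hyperbolic angle
between~$\dot{\gamma}$ and~$s$, then~$\gamma$ is admissible. Moreover, for large~$N$ and
small~$\varepsilon$, every~$x_n$ lies in the future of~$x_{n-1}$, so that~(b) holds with~$\nu=0$.
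\end{itemize}
\end{Thm}
\begin{proof} By~\eqref{Zdef}, we can choose~$c$ such that~$\kappa<c$ implies
\beq \label{small}
\mu \geq \frac{m^2}{2} \qquad \text{and} \qquad \|\zeta\| \leq \frac{m}{16}\,\frac{\kappa}{c}\:.
\eeq
Let~$h=T/N$. The pair~$(\gamma(t+h),\gamma(t))$ has~$u=\dot{\gamma}(t)+\O(h)$
and~$\delta=h+\O(h^2)$. The parallel transports along its geodesic and along~$\gamma$ differ
by~$\O(h^2)$.

(b) Trivialize~$SM$ along~$\gamma$ by~$\DLC$. By Proposition~\ref{prpstep}, the inner limit is an
ordered product of the~$N$ factors
\[ 1+\frac{h}{12\mu}\,[J(\dot{\gamma}),\dot{\gamma}]\,\dot{\gamma}+o(h)\:, \]
with a uniform error. These are the Euler polygons of a linear differential equation, and they
converge to its time-ordered exponential. By~\eqref{leibniz}, we
have~$[J(u),u]=\epsilon_j(\nabla_{e_j}R)(u,e_j)u$.

(c) By~\eqref{sigma} and~\eqref{small}, we have~$\sigma \geq 3m/8$ along~$\gamma$. Hence~$\eta>0$ at
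every step if~$N$ is large, and Proposition~\ref{prpstep} applies.

(a) We must arrange that~$\dot{\gamma} \neq s$, and that~$\eta \neq 0$ at every step for all
large~$N$. First, zero is a regular value of~$\sigma$ on the set where~$\kappa<c$. Indeed,
\[ \sigma\tanh\theta=\frac{m}{2}\tanh\theta+2g(\zeta(u),e) \]
can vanish only where~$\tanh\theta \leq 1/4$. If we boost~$u$ away from~$s$,
then~$\partial_\theta u=-e$ and~$\partial_\theta e=-u$, so the derivative of the right side at such a
point is at least~$\frac{15}{32}m-\frac{1}{4}m>0$. Second, the construction shows that~$B$, $\hat{P}$
and hence~$\eta$ are $C^3$-functions of the variables~$(u,\delta,\delta\log\delta)$. By Taylor's
formula, the function~$\eta/\delta-\sigma$ thus tends to zero together with its
derivatives~$\partial_u$ and~$\delta\partial_\delta$.

As~$\gamma$ is embedded, its acceleration extends to a vector field~$Y$ on~$M$. For~$w \in UM$
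near~$\dot{\gamma}(0)$, let~$\gamma_w$ be the solution
of~$\nabla_t\dot{\gamma}=Y-g(Y,\dot{\gamma})\dot{\gamma}$ on~$[0,T]$ with initial velocity~$w$.
Then~$\gamma_w \to \gamma$ in~$C^\infty$ as~$w \to \dot{\gamma}(0)$, and each
map~$w \mapsto \dot{\gamma}_w(t)$ is a local diffeomorphism of the seven-dimensional manifold~$UM$.
The~$w$ for which~$\gamma_w$ is somewhere tangent to~$s$ form a closed null set, because they lie in
the flow-out of the four-dimensional graph of~$s$.

Let~$\mathcal{B}$ be a small closed ball outside this null set. For the
pair~$(\gamma_w(t+h),\gamma_w(t))$, the quantities~$u$ and~$\delta/h$ are smooth in~$(w,t,h)$ up
to~$h=0$. So~$\eta/\delta$ converges to~$\sigma(\dot{\gamma}_w(t))$ in~$C^1(\mathcal{B})$, uniformly
in~$t$. For all large~$N$ and all~$n$, zero is therefore a regular value
of~$w \mapsto \eta/\delta$, and the zero set is a null set. There are countably many of these sets.
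Hence~$\gamma_w$ is admissible for almost every~$w \in \mathcal{B}$.
\end{proof}

The metric connection of~\cite{FG} acts on~$\K$ by conjugation with~$D_{(x,y)}$, so that the
sign~$(-1)^\nu$ drops out. For all curves in~(b), its limit is thus the parallel transport of a
connection along~$\gamma$ which differs from the Levi-Civita connection by a term of the
size~$\|\nabla R\|/m^2$, as asserted in~\cite[Corollary~5.13]{FG}.

\section{Example: Space-Times with Planar Symmetry} \label{secplanar}
We first give a criterion for our assumption on~$\Omega$. By a \emph{reflection} we mean an isometry
of~$M=\R \times \R^3$ which acts as a Euclidean reflection on~$\R^3$.

\begin{Lemma} \label{lemmareflect}
If~$z$ is fixed by two different reflections, then~$\Omega(z)$ is a scalar.
\end{Lemma}
\begin{proof} Charge conjugation is a parallel anti-linear involution of~$SM$ which commutes with~$iX$
for all vectors~$X$, and hence with~$\dd$. By~\eqref{Peps}, the difference of~$P$ and its conjugate is
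a multiple of the causal fundamental solution in the flat region, and so on all of~$M$. Thus~$P(x,y)$
is invariant under charge conjugation at spacelike separation. The same holds for the first summand
in~\eqref{hadamard}, and by continuity for~$\Omega$. An invariant symmetric operator is the sum of a
scalar, of~$i$ times a trivector and of a multiple of~$e_4$. The reflections preserve~$P$, $U$
and~$V$, and hence~$\Omega(z)$. But a multivector fixed by two different reflections lies in the
exterior algebra of a plane, and so it has no component of degree three or four.
\end{proof}

Now let~$g$ be the Minkowski metric multiplied by~$e^{2\phi(t,x^1)}$, where~$\phi=0$ for~$t \leq 0$.
Then~$\Omega$ is a scalar everywhere. The components of the covector~$k$ are constant along null
geodesics, so~\eqref{sformula} shows that~$s$ is parallel to~$\partial_t$. We choose~$\phi$ such that
at some point~$z$,
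\[ d\scal \neq 0 \qquad \text{and} \qquad \Ric(\partial_t,\partial_1) \neq 0\:, \]
and we take~$m$ large.

By the contracted Bianchi identity, the quadratic map~$u \mapsto \epsilon_j(\nabla_{e_j}R)(u,e_j)u$
has the trace~$-\frac{1}{2}\grad\scal$. It is therefore non-zero for some~$u \neq s(z)$ in~$U_zM$.
Theorem~\ref{thmmain}~(c) applies to a short curve in this direction, and on this curve the
coefficients~$1/12$ and~$1/6$ give different limits. This justifies amendment~(2).

Next, by~\eqref{transport} the dependence of~$V_0$ on~$m$ is given by the summand~$-m^2U/4$, and the
terms of~$V_1(z,z)$ which depend on~$m$ are scalars. Lemma~\ref{lemmacoeff}~(i) thus gives
\[ \zeta = -\frac{\Ric}{24m}+\O(m^{-3}) \qquad \text{modulo multiples of the identity}\:. \]
Hence~$g(\zeta(s),e)<0$ for some~$e \perp s$, and by~\eqref{sigma} there are directions near~$s(z)$
in which~$\sigma<0$. A short curve in such a direction is admissible and satisfies~$\kappa<c$, and so
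do all nearby curves. On these curves \emph{every} step is past-directed. So~$\nu=N$, and without the
factor~$(-1)^\nu$ the limit does not exist. This justifies amendment~(3).

\section{Example: A Spin-Polarized Dirac Sea} \label{secpolar}
It remains to justify amendment~(1). It is known that a circularly polarized gravitational field can
create polarized fermions (see for example~\cite{gibbons}). We use a variant of this effect.

\begin{Prp} For every~$m>0$ there is a space-time as in Section~\ref{secP} which is flat for~$t \geq 1$,
together with a straight timelike segment in~$\{t>1\}$, such that no curve $C^1$-close to this segment
is admissible.
\end{Prp}
\begin{proof} It suffices to find a point~$z$ in the region~$\{t>1\}$ at which the linear
form~$u \mapsto \Tr(e_4u\,\Omega(z))$ is non-zero, and hence unbounded on~$U_zM$. Indeed, let~$B_0$ be
the limit of~$B$ in~\eqref{chain}. Both~$B_0-u$ and~$e_4$ lie in~$u^\perp \oplus i[\K,u]$, where the
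trace form is negative definite. The Cauchy-Schwarz inequality gives
\[ \Tr B_0^2 \leq 4-\tfrac{1}{4}\,|\Tr(e_4B_0)|^2\:, \]
which is negative for suitable~$u$. For all nearby directions and small~$\delta$, the closed chain then
has a non-real eigenvalue. By Proposition~\ref{prpreg}, this persists for small~$\varepsilon$.

Choose a real function~$0 \neq f \in C^\infty_0((0,1))$ and~$0<\lambda \leq 1$, and set
\[ S=\begin{pmatrix} f & \dot{f} & 0 \\ \dot{f} & -f & 0 \\ 0 & 0 & 0 \end{pmatrix},\qquad
\dot{E}=\lambda ES\:,\quad E(0)=1\:,\qquad g=dt^2-|E(t)^{-1}d\vec{x}\,|^2\:. \]
This metric is globally hyperbolic and is flat for~$t \notin (0,1)$. We use the frame formed
by~$\partial_t$ and the columns of~$E$. As~$S$ is symmetric and trace-free, we have~$\det E=1$, and the
connection terms drop out of~$\dd$. The mode~$e^{i\vec{k}\vec{x}}$ thus has the Hamiltonian
\[ H=\vec{\alpha}\vec{p}+m\gamma^0=\omega n\:,\qquad \vec{p}=E^T\vec{k}\:,\quad
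\omega=\sqrt{|\vec{p}\,|^2+m^2}\:,\quad n^2=1\:, \]
where~$\vec{\alpha}=\gamma^0\vec{\gamma}$. Write the time evolution of~$n(0)$ as~$n+X$, so that
\beq \label{Xeq}
\dot{X}=-i[H,X]-\dot{n}\:,\qquad X(0)=0\:.
\eeq

We claim that~$\|X\| \leq C_r\lambda\,\omega^{-r}$ for~$t \geq 1$ and every~$r$. This follows from the
iteration of Foldy and Wouthuysen~\cite{FW}. The transformation~$(1+\gamma^0n)/\sqrt{2+2m/\omega}$
turns~$n$ into~$\gamma^0$, and it turns the Hamiltonian into~$\omega\gamma^0$ plus a term of the
size~$\O(\lambda)$ supported in~$(0,1)$. Suppose that the part~$H'$ of the Hamiltonian which
anti-commutes with~$\gamma^0$ is~$\O(\lambda\omega^{-j})$, together with all its time derivatives. Then
the transformation~$\exp(\gamma^0H'/2\omega)$, which is trivial for~$t \notin (0,1)$, reduces this part
to~$\O(\lambda\omega^{-j-1})$. After~$r$ steps the claim follows.

At equal times, $P$ is the Fourier integral of~$(n+X-1)\gamma^0/(2(2\pi)^4)$. For~$t>1$, the terms
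without~$X$ give the Minkowski vacuum, whose regular part is a scalar. Therefore
\[ \Omega = \text{scalar}-\frac{1}{4\pi}\int X\gamma^0\,d^3k\:. \]
Taking~$e_3$ as the argument of our linear form, we must show that~$\int \Tr(\Sigma X)\,d^3k \neq 0$
for some~$t>1$, where~$\Sigma=-i\alpha^1\alpha^2$. Since~$(n+X)^2=1$, the part of~$X$ which commutes
with~$n$ is~$-nX^2/2$. For~$t \geq 1$ this part is constant, whereas the other part oscillates with
the frequency~$2\omega$. By the Riemann-Lebesgue lemma,
\[ I(\lambda) := \lim_{t \to \infty}\int \Tr(\Sigma X)\,d^3k
= -\frac{1}{2}\int \Tr\big(\Sigma nX^2\big)\big|_{t=1}\,d^3k\:. \]

We finally let~$\lambda \to 0$. Define real matrices by~$S_c+iS_s=\int e^{2i\omega t}S\,dt$.
Let~$Y_c$ be the derivative of~$n$ at~$\vec{p}=\vec{k}$ in the direction~$S_c\vec{k}$, and
define~$Y_s$ likewise. These operators anti-commute with~$n$ and have scalar squares. Up to a multiple
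of~$\gamma^0$, they are given by
\[ Y_\bullet=\vec{\alpha}\vec{y}_\bullet\:,\qquad
\vec{y}_\bullet=\frac{S_\bullet\vec{k}}{\omega}
-\frac{\vec{k} \cdot S_\bullet\vec{k}}{\omega^3}\,\vec{k}\:. \]
Solving~\eqref{Xeq}, we find that~$X(1)/\lambda \to -e^{-2i\omega n}(Y_c+inY_s)$, and hence
\[ \lambda^{-2}\,\Tr(\Sigma nX^2) \longrightarrow i\Tr\big(\Sigma\,[Y_s,Y_c]\big)
= 8\,(\vec{y}_c \times \vec{y}_s)_3\:. \]
On a sphere, $k_ik_j$ has the mean~$|\vec{k}|^2\delta_{ij}/3$,
and~$(\vec{k} \cdot S_\bullet\vec{k})\,k_ik_j$ has the mean~$2|\vec{k}|^4(S_\bullet)_{ij}/15$. The
spherical mean of the last expression is therefore
\[ \frac{8|\vec{k}|^2}{3\omega^2}\,\Big(1-\frac{4|\vec{k}|^2}{5\omega^2}\Big)\,[S_c,S_s]_{12}\:,
\qquad \text{where} \qquad [S_c,S_s]_{12}=-4\omega\,\Big|\int e^{2i\omega t}f\,dt\Big|^2\:. \]
This is negative for almost all~$\omega$, because the Fourier transform of~$f$ is analytic. By
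dominated convergence, $I(\lambda)/\lambda^2$ has a positive limit. So we can choose~$\lambda$ small
and then~$t$ large.
\end{proof}

\section{Outlook}
The proof of Theorem~\ref{thmmain} uses only the symmetry of~$P$, the Hadamard form~\eqref{hadamard}
and the conclusions of Proposition~\ref{prpreg}. It therefore applies to any other state and
regularization with these properties.

Section~\ref{secpolar} shows that at short distances the directional sign operator is sensitive to
the axial current of the matter, as well as to the metric. It would be interesting to find a variant
of the construction, formulated within the causal fermion system, which removes the
term~$[u,\Omega]$ from~\eqref{chain}. One could then hope for a classical limit without any assumption
on the state.

\appendix
\section{The First Hadamard Coefficient} \label{app}
\begin{proof}[Proof of Lemma~\ref{lemmacoeff}]
We work in normal coordinates and in the radially parallel spinor frame at~$y$. There the metric and
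the Dirac matrices are constant up to~$\O(|\xi|^2)$. Writing~$\nabla_j=\partial_j+a_j$, we have the
standard expansions
\[ U=1+\frac{1}{12}\Ric(\xi,\xi)+\O(|\xi|^3)\:,\qquad
a_j=\frac{1}{2}\,\xi^k\rr_{kj}+\frac{1}{3}\,\xi^k\xi^l\,\nabla_l\rr_{kj}+\O(|\xi|^3)\:. \]
The first Bianchi identity gives~$\gamma^j\rr_{jk}=\frac{1}{2}\Ric(e_k)$. In particular, this
contraction and its covariant derivatives are vectors. Since~$\dd U=i\grad U+iU\gamma^ja_j$, we
obtain~(i).

The~$a_j$ are real bivectors, so the recursion~\eqref{transport} stays in the real even Clifford
algebra. Moreover,
\[ LU = \text{scalar}+\partial^ja_j+\O(|\xi|^2) = \text{scalar}+\frac{1}{3}\,J(\xi)+\O(|\xi|^2)\:, \]
and the value at~$\xi=0$ is~$m^2-\scal/4+\scal/6=\mu$. The operator~$\xi^j\partial_j+1$ fixes
constants and doubles linear terms. This gives~(ii).

By~(ii), $\dd V(y,y)$ is~$i$ times the sum of a gradient and of a multiple
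of~$\gamma^k\nabla^j\rr_{kj}$, and both summands are vectors. Finally, the Taylor coefficients of the
metric, of the Dirac matrices and of the~$a_j$ are universal polynomials in~$R$ and its covariant
derivatives. By~\eqref{transport}, those of~$\dd V$ are universal polynomials in these tensors and
in~$m^2$. Under a constant rescaling of lengths, the coefficient of the linear term scales
as~$(\text{length})^{-4}$. It is therefore a linear combination of~$m^4$ and of components of~$m^2R$,
$R \otimes R$ and~$\nabla^2R$. The term with~$m^4$ is the one of Minkowski space, where~$V$ is a scalar
function of~$\Gamma$, and so it is a multiple of~$im^4\xi$. This proves~(iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS}
A.N. Bernal and M.~S\'anchez, \emph{Further results on the smoothability of Cauchy hypersurfaces and
Cauchy time functions}, arXiv:gr-qc/0512095, Lett. Math. Phys. \textbf{77} (2006), 183--197.

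\bibitem{christensen}
S.M. Christensen, \emph{Regularization, renormalization, and covariant geodesic point separation},
Phys. Rev. D \textbf{17} (1978), 946--963.

\bibitem{cordes}
H.O. Cordes, \emph{A version of Egorov's theorem for systems of hyperbolic pseudo-differential
equations}, J. Funct. Anal. \textbf{48} (1982), 285--300.

\bibitem{dewitt}
B.S. DeWitt, \emph{Dynamical Theory of Groups and Fields}, Gordon and Breach, New York, 1965.

\bibitem{DH}
J.J. Duistermaat and L.~H\"ormander, \emph{Fourier integral operators. II}, Acta Math. \textbf{128}
(1972), 183--269.

\bibitem{primer}
F.~Finster, \emph{Causal fermion systems: A primer for Lorentzian geometers}, arXiv:1709.04781 (2017).

\bibitem{FF}
F.~Finster and P.~Fischer, \emph{The continuum limit analysis of causal fermion systems for curved
spacetimes}, arXiv:2605.30199 (2026).

\bibitem{FG}
F.~Finster and A.~Grotz, \emph{A Lorentzian quantum geometry}, arXiv:1107.2026, Adv. Theor. Math.
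Phys. \textbf{16} (2012), 1197--1290.

\bibitem{FJP}
F.~Finster, M.~Jokel, and C.F. Paganini, \emph{A mechanism of baryogenesis for causal fermion
systems}, arXiv:2111.05556 (2021).

\bibitem{intro}
F.~Finster, S.~Kindermann, and J.-H. Treude, \emph{Causal Fermion Systems: An Introduction to
Fundamental Structures, Methods and Applications}, arXiv:2411.06450 (2024).

\bibitem{FW}
L.L. Foldy and S.A. Wouthuysen, \emph{On the Dirac theory of spin $1/2$ particles and its
non-relativistic limit}, Phys. Rev. \textbf{78} (1950), 29--36.

\bibitem{FSW}
S.A. Fulling, M.~Sweeny, and R.M. Wald, \emph{Singularity structure of the two-point function in
quantum field theory in curved spacetime}, Comm. Math. Phys. \textbf{63} (1978), 257--264.

\bibitem{gibbons}
G.W. Gibbons, \emph{Cosmological fermion-number non-conservation}, Phys. Lett. B \textbf{84} (1979),
431--434.

\bibitem{grotz}
A.~Grotz, \emph{A Lorentzian quantum geometry}, Dissertation, Universit\"at Regensburg, 2011.

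\bibitem{hormander}
L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators. I}, second ed.,
Springer-Verlag, Berlin, 1990.

\bibitem{SV}
H.~Sahlmann and R.~Verch, \emph{Microlocal spectrum condition and Hadamard form for vector-valued
quantum fields in curved spacetime}, arXiv:math-ph/0008029, Rev. Math. Phys. \textbf{13} (2001),
1203--1246.

\end{thebibliography}

\end{document}
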